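\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}{Question}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\level}[2]{\mathcal{L}^{#1}_{#2}}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cH}{\mathcal H}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\VR}{\mathcal{VR}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\title[Small facets in level sets of hypercubes]{Maximal intersecting families and small facets in the Vietoris--Rips complexes of level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the smallest facets of the Vietoris--Rips complexes of the level sets of the hypercube. At the largest non-trivial scale, this is Meyer's problem of finding the least size $m(k)$ of a maximal intersecting family of $k$-sets. We prove that $m(k)=O(k\log k)$. This is optimal up to the logarithmic factor, and it improves the bounds $k^5$, valid for all $k$, and $(1/2+o(1))k^2$, valid when $k-1$ is a prime power. Our facets carry homology. In particular, for large $n$, the first non-trivial reduced homology of the independence complex of the Kneser graph $\KG(n,k)$ lies in dimension $k^{1+o(1)}$. We also show that these complexes can have arbitrary torsion.
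\end{abstract}

\maketitle

\section{Introduction}

Write $Q_n$ for the $n$-dimensional hypercube with the Hamming distance. For a metric space $X$ and a scale $r$, the simplices of the Vietoris--Rips complex $\VR(X;r)$ are the finite subsets of $X$ of diameter at most $r$. Adamaszek and Adams \cite{AA22} determined the homotopy type of $\VR(Q_n;2)$, and asked whether $\VR(Q_n;r)$ is always a wedge of spheres and in which dimensions it has homology. Later work has treated scale three \cite{Shu22,F23}, Betti numbers \cite{AV24}, connectivity \cite{BG23,BEG26} and collapsibility \cite{Sel26}.

The level set $\level n\ell\subseteq Q_n$ consists of the vertices with exactly $\ell$ ones, which we view as the $\ell$-subsets of $[n]$. The simplices of $\VR(\level nk;2k-2)$ are the intersecting families of $k$-sets, so this complex is the independence complex of the Kneser graph $\KG(n,k)$. The homotopy types of the level sets at scale two were found by Barmak \cite{Bar13} and by Feng and Nukala \cite{FN24}. Feng and Wang \cite{FW24} found homology of $\Ind(\KG(n,k))$ in dimension $\frac12\binom{2k}{k}-1$, and also in dimension $6$ when $k=3$.

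Briggs, Feng and Wells \cite{BFW24} approached these complexes through the facets that remain maximal as $n$ grows. A small facet of this kind gives homology in a low dimension, provided that it extends to a cross-polytope. From a Hadamard matrix of order $2r$ they obtained such a facet of $\VR(\level n\ell;r)$, with $2r-1$ vertices, for $\ell\geq r\geq4$. The condition $\ell\geq r$ excludes the Kneser complexes, and for those the size of the smallest facet is an old problem of extremal set theory.

An intersecting family of $k$-sets is \emph{maximal} if no further $k$-set, from any ground set, meets all of its members. Let $m(k)$ be the least size of such a family. The problem of estimating $m(k)$ goes back to Meyer \cite{Mey74} and to Erd\H{o}s and Lov\'asz \cite{EL75}. A projective plane of order $k-1$ gives $m(k)\leq k^2-k+1$, and F\"uredi \cite{Fu80} showed that planes are not always optimal. The best bounds that we know of are
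\[
\begin{array}{lll}
m(k)\geq 3k & \text{for $k\geq4$} & \text{\cite{DDFL85}},\\[2pt]
m(k)\leq k^5 & \text{for all $k$} & \text{\cite{Bl87}},\\[2pt]
m(k)\leq (1/2+o(1))k^2 & \text{when $k-1$ is a prime power} & \text{\cite{BFK89}}.
\end{array}
\]
If maximality is weakened to the requirement that no set of $k-1$ points meets every member, then Kahn proved that $O(k\log k)$ random lines of a projective plane suffice \cite{Ka92}, and later that $O(k)$ sets suffice \cite{Ka94}. He conjectured that $m(k)$ is linear too. To our knowledge, no subquadratic bound on $m(k)$ was known for any infinite set of values of $k$.

In this paper we prove that
\[
m(k)=O(k\log k)
\]
for all $k\geq2$ (Corollary~\ref{cor:meyer}). This establishes Kahn's conjecture up to a logarithmic factor, which we are not able to remove. Our families extend to cross-polytopes. As a result, for every large scale $r$, every level $\ell>r/2+1$ and all large $n$, the complex $\VR(\level n\ell;r)$ has a facet of size $O(r\log r)$ that supports a non-trivial homology class. The same holds at the Kneser level $\ell=\lfloor r/2\rfloor+1$ (Theorem~\ref{thm:topology}). No hypothesis on Hadamard matrices is needed. This determines the connectivity of $\Ind(\KG(n,k))$, for large $n$, up to a logarithmic factor (Corollary~\ref{cor:conn}). Moreover, every finite complex appears, after suspension, as a wedge summand at all large scales. So the level-set version of the question of Adamaszek and Adams about wedges of spheres has a negative answer.

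The use of random lines is due to Erd\H{o}s and Lov\'asz and to Kahn. A small sample of lines is never maximal, because every line outside the sample also meets all of its members. Our remedy is to \emph{glue} pairs of points that lie on the sampled lines. The sampled lines then become shorter than all the others, and the others are too long to be added to the family. A glued vertex does the work of two points, which could create new small transversals. We prevent this by building each set from lines in several planes of two different orders, and gluing only points from planes of different orders. Combining planes of suitable prime orders to reach every $k$ is in the spirit of Blokhuis \cite{Bl87}. The main outside tool is a stability theorem for lines due to Sz\H{o}nyi and Weiner \cite{SW12}.

Section~\ref{sec:pre} collects the tools that we need. Section~\ref{sec:frames} describes the random construction, and Section~\ref{sec:facets} determines its transversals and bounds $m(k)$. The topological consequences are drawn in Section~\ref{sec:homology}, and Section~\ref{sec:questions} lists some open questions.

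\section{Notation and Preliminaries}\label{sec:pre}

\textbf{Set systems.} A \emph{transversal} of a family $\cF$ is a set that meets every member of $\cF$. The \emph{disjointness graph} of $\cF$ joins two members when they are disjoint. Logarithms are natural. An event holds \emph{with high probability} if its probability tends to $1$ as $k\to\infty$.
\medskip

\textbf{Independence complexes.} The simplices of $\Ind(G)$ are the independent sets of the graph $G$. Thus $\VR(X;r)=\Ind(G)$, where $G$ joins the points of $X$ at distance greater than $r$. We say that $Y$ is a \emph{wedge summand} of $K$ if $K\simeq Y\vee Y'$ for some $Y'$. The $N$-fold suspension of the empty complex is $S^{N-1}$.

When $H$ has no vertices, the following is the familiar criterion involving a cross-polytope and a facet; see \cite{Ad13,BFW24}.

\begin{prop}\label{prop:split}
Suppose that a graph $G$ has an induced subgraph which is the disjoint union of a matching $\{a_1b_1,\dots,a_Nb_N\}$, with $N\geq1$, and a graph $H$. If every vertex outside this subgraph has a neighbor in $\{a_1,\dots,a_N\}$, then $\Sigma^N\Ind(H)$ is a wedge summand of $\Ind(G)$.
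\end{prop}
\begin{proof}
The link of the simplex $\sigma=\{a_1,\dots,a_N\}$ is $L=\Ind(H)$. Let $Y$ be the subcomplex of simplices not containing $\sigma$. Then $\Ind(G)$ is the union of $Y$ and the contractible complex $\sigma*L$, and these meet in $\partial\sigma*L$.

The independence complex of the matching is the boundary of a cross-polytope. Deleting its facet $\sigma$ leaves a contractible complex $B$, and $\partial\sigma*L\subseteq B*L\subseteq Y$. So the inclusion of $\partial\sigma*L$ into $Y$ is null-homotopic, and $\Ind(G)\simeq Y\vee\Sigma(\partial\sigma*L)=Y\vee\Sigma^NL$.
\end{proof}

\textbf{Finite planes.} For a prime $u$, we write $\PG(2,u)$ and $\AG(2,u)$ for the projective and affine planes over $\mathbb F_u$. In both, every point lies on $u+1$ lines.

\begin{theorem}[Sz\H{o}nyi--Weiner \cite{SW12}]\label{thm:SW}
Let $u$ be a prime, let $X$ be a set of at most $\frac32(u+1)$ points of $\PG(2,u)$, and let $\delta$ be the number of lines disjoint from $X$. If $\delta<\frac12\bigl(\frac32(u+1)-\abs X\bigr)^2$, then some line contains at least $u-2\delta/(u+1)$ points of $X$.
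\end{theorem}

Throughout, $\eps=10^{-4}$. We call a plane of order $u$ \emph{heavy} for a set $X$ if at most $\eps u^2$ of its lines are disjoint from $X$.

\begin{cor}\label{cor:heavy}
Let $u$ be a sufficiently large prime and let $X$ be a subset of $\PG(2,u)$ or $\AG(2,u)$ for which the plane is heavy. Then $\abs X\geq(1-\eps)u$. If also $\abs X\leq\frac75u$, then some line has at most $\frac52\eps u$ points outside $X$.
\end{cor}
\begin{proof}
The set $X$ meets at least $u^2+u-\eps u^2$ lines, and each point accounts for $u+1$ of them. This gives the first claim. For the second, apply Theorem~\ref{thm:SW}, passing to the projective closure in the affine case. We have $\delta\leq\eps u^2+1<u^2/200$, so some line has at most $2\eps u+2$ points outside $X$. In the affine case this is not the line at infinity, which misses $X$.
\end{proof}

\textbf{Primes.} We use the theorem of Baker, Harman and Pintz \cite{BHP01} that $[x-x^{0.525},x]$ contains a prime for all sufficiently large $x$.

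\section{Random frames in finite planes}\label{sec:frames}

In this section and the next, $k$ is sufficiently large and $H$ is a bipartite graph with at most $\log k$ vertices in each class. For the bound on $m(k)$, one may take $H$ to have no vertices.

Choose a prime $p=(1+o(1))4k/161$, and then a prime $q$ for which
\[
s=40(p+1)+q-k\qquad\text{satisfies}\qquad k^{3/5}\leq s\leq2k^{3/5}.
\]
Then $q=(1+o(1))p/4$. Set
\[
t=\lceil k^{2/3}\rceil\qquad\text{and}\qquad J=\lceil C_0\log k\rceil,
\]
where $C_0\geq1$ is an absolute constant to be chosen later. The constants hidden by $O(\cdot)$ in the estimates below do not depend on $C_0$.

\subsection{Frames}

Take $80$ copies of $\PG(2,p)$, called the \emph{large planes}. A \emph{type} is a set $A$ of $40$ large planes, and the \emph{opposite} type is its complement $A^c$. For each pair $\{A,A^c\}$, take one copy of $\AG(2,q)$, called the \emph{small plane} of $A$ and of $A^c$. Let $\Omega$ be the disjoint union of all these planes, so that $\abs\Omega=O(k^2)$. We call a point or a line large or small according to its plane.

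The \emph{planes of} a type are its $40$ large planes and its small plane. A \emph{frame} of type $A$ is a union of $41$ lines, one from each plane of $A$; we say that the frame \emph{uses} these lines. Every frame has $k+s$ points. Two frames are disjoint exactly when they have opposite types and their small lines are distinct and parallel.

A \emph{bundle} is a parallel class of lines in a small plane. Divide each bundle into $J$ \emph{strata}, each of size $\lfloor q/J\rfloor$ or $\lceil q/J\rceil$. Independently for each stratum, we sample a \emph{quartet} of frames $E_1,E_2,E_3,E_4$. If the stratum lies in the small plane of $\{A,A^c\}$, then $E_1,E_2$ have type $A$ and $E_3,E_4$ have type $A^c$. Their small lines form a uniformly random ordered quadruple of distinct lines of the stratum. Their large lines are uniformly random and independent. These frames are said to belong to the bundle.

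One bundle, fixed in advance, is \emph{special}, and the others are \emph{ordinary}.
\begin{itemize}
\item In a quartet of an ordinary bundle, $E_1$ and $E_3$ are the \emph{primary} frames. The \emph{partner} of $E_1$ is $E_4$, and the partner of $E_3$ is $E_2$.
\item The special bundle has $2J$ frames of each of its two types. We assign one of them to each vertex of $H$, using one type for each vertex class, and discard the rest.
\end{itemize}
The frames that remain are the \emph{sampled frames}. There are $O(kJ)$ of them, and no two use the same small line.

Let $\Gamma$ be the graph on the sampled frames that joins each primary frame to its partner and forms a copy of $H$ on the special bundle. Adjacent frames have opposite types and belong to the same bundle, so they are disjoint. We will glue points so that each sampled frame shrinks to $k$ vertices and $\Gamma$ becomes the disjointness graph.

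\subsection{Links and candidates}

A \emph{link} consists of an ordered pair $(E,E')$ of sampled frames from one bundle, together with a large plane of $E$. Its \emph{lines} are the line $\lambda$ of $E$ in that plane and the small line $\mu$ of $E'$. Each link has a \emph{demand}, which is the number of pairs of points that we intend to glue between $\lambda$ and $\mu$. We use the following links.
\begin{itemize}
\item Each sampled frame $E$ has $40$ \emph{inner} links with $E'=E$, one for each of its large planes. Their demands are at least $\lfloor s/40\rfloor$ and add up to $s$.
\item If two sampled frames of the same bundle have opposite types and are not adjacent in $\Gamma$, then they have one \emph{outer} link, of demand $1$. The order of the two frames and the large plane are chosen arbitrarily.
\end{itemize}
The assignment of frames to vertices of $H$, the list of links and the demands are all fixed before any line is sampled. Each frame takes part in $O(J)$ links, and there are $O(kJ^2)$ links in total.

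Given the lines, each link receives a list of $t$ \emph{candidates} $(x,y)\in\lambda\times\mu$, whose \emph{ends} $x$ and $y$ are all chosen uniformly and independently. We regard $x$ as part of the data of the quartet containing $E$, and $y$ as part of the data of the quartet containing $E'$. With this convention, the data of different quartets are independent.

A candidate $(x,y)$ of a link $(E,E')$ is \emph{harmful} if there are sampled frames $F\ni x$ and $F'\ni y$, either equal or adjacent in $\Gamma$, with $(F,F')\neq(E,E')$. A candidate is \emph{usable} if it is not harmful and it shares no end with a candidate of another link or with an earlier candidate of its own link.

\begin{prop}\label{prop:regular}
With high probability, the following hold.
\begin{enumerate}
\item[(a)] No line is used by three sampled frames, or by two sampled frames of the same bundle.
\item[(b)] Every line contains at most $k^{3/4}$ ends, counted with multiplicity.
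\item[(c)] For every large line $\lambda$ and small line $\mu$, the set $\lambda\times\mu$ contains at most $\log k$ candidates of links whose pair of lines is not $(\lambda,\mu)$.
\item[(d)] Every link has at least $t/2$ usable candidates.
\end{enumerate}
\end{prop}
\begin{proof}
Only large lines can violate (a), and the expected number of violations is
\[
O\bigl((kJ)^3/k^4+kJ^2/k^2\bigr)=o(1).
\]
From now on, condition on a choice of lines satisfying (a). Then each line is a line of $O(J)$ links.

For (b), fix a line. There are $O(Jt)$ ends that are sampled from this line. Each of the other $O(kJ^2t)$ ends falls on it with probability $O(1/k)$, independently. The expected total is $O(J^2t)=o(k^{3/4})$, so (b) follows from Chernoff's inequality and a union bound over the $O(k^2)$ lines.

For (c), fix $\lambda$ and $\mu$. The links that have exactly one of these two lines have $O(Jt)$ candidates, each lying in $\lambda\times\mu$ with probability $O(1/k)$. A candidate of a link that has neither line lies there with probability $O(1/k^2)$. These events are independent, and their probabilities add up to $O(J^2t/k)\leq1$. So at least $\log k$ of them occur with probability at most $1/\lceil\log k\rceil!=o(k^{-4})$. There are $O(k^4)$ choices of $(\lambda,\mu)$.

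For (d), fix a link $(E,E')$ with lines $\lambda,\mu$. We first count the elements of $\lambda\times\mu$ that would be harmful. There are $O(kJ)$ pairs $(F,F')$ of equal or adjacent sampled frames. If $F$ does not use $\lambda$ and $F'$ does not use $\mu$, then the pair accounts for at most one element. If exactly one of the two lines is used, then it accounts for $O(k)$ elements, and there are $O(J)$ such pairs. If both are used, then $F'=E'$, and $F$ belongs to the same bundle as $E$, so $F=E$ by (a); this pair is exempt. Hence $O(kJ)$ of the $(p+1)q$ elements are harmful.

Now condition on the candidates of all the other links. If (b) is to hold, they have at most $k^{3/4}$ ends on each of $\lambda$ and $\mu$, so assume this. Reveal the candidates of our link in order. Whatever has happened so far, the next one fails to be usable with probability $O(J/k+k^{-1/4})\leq k^{-1/5}$. So more than $t/2$ of them fail with probability at most $2^tk^{-t/10}$. A union bound over the links completes the proof.
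\end{proof}

\subsection{Gluing}

Suppose that (a)--(d) hold. Every demand is at most $s\leq t/2$. From each link, choose as many usable candidates as its demand, and identify the two ends of each chosen candidate. Let $\pi\colon\Omega\to V$ be the quotient map. We call the elements of $V$ \emph{vertices}.

The chosen pairs are disjoint. So each vertex is either a single \emph{unglued} point, or a \emph{glued} pair consisting of one large point and one small point. By (b), each line has at most $k^{3/4}$ glued points. If $g(L)$ denotes the number of glued pairs contained in a frame $L$, then $\abs{\pi(L)}=k+s-g(L)$.

\begin{prop}\label{prop:glue}
The quotient has the following properties.
\begin{enumerate}
\item[(i)] Every frame $L$ satisfies $\abs{\pi(L)}\geq k$, with equality exactly when $L$ is sampled.
\item[(ii)] Two sampled frames have disjoint images exactly when they are adjacent in $\Gamma$.
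\item[(iii)] The images of two distinct sampled frames share at most $k-2$ vertices.
\end{enumerate}
\end{prop}
\begin{proof}
(i) No chosen candidate is harmful. So the glued pairs inside a sampled frame are exactly those of its inner links, and there are $s$ of them.

Now let $L$ be a frame that is not sampled, with small line $\mu$. For each large line $\lambda$ of $L$, at most one link has the lines $(\lambda,\mu)$, by (a). By (c), the number of glued pairs in $\lambda\times\mu$ is at most $\log k$ plus the demand of this link, if there is one. All inner links with small line $\mu$ belong to a single sampled frame. That frame is not $L$, so at least one of its inner links has a large line which $L$ does not use. Outer links have demand $1$. Therefore
\[
g(L)\leq s-\lfloor s/40\rfloor+40+40\log k<s.
\]

(ii) Adjacent frames are disjoint in $\Omega$, and a glued pair with one point in each of them would be harmful. Two non-adjacent frames either meet in $\Omega$ or have an outer link, whose glued pair is a common vertex of their images.

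(iii) The small line of a sampled frame has at least $q-k^{3/4}$ unglued points, and at most one of them lies in any other given sampled frame.
\end{proof}

\section{Small facets of \texorpdfstring{$\VR(\level nk;2k-2)$}{the Kneser complex}}\label{sec:facets}

We now determine the small transversals of the images of the primary frames. The first proposition will show that such a transversal contains almost all of some frame. The second will show that it contains the whole frame.

Both proofs use the same two estimates. A sampled frame uses a given line in one of its large planes with probability at least $1/(2p^2)$. A given small line of an ordinary bundle is used, with probability at least $J/(2q)$, by the primary frame of either prescribed type in its stratum.

\begin{prop}\label{prop:global}
If $C_0$ is large enough, then with high probability the following holds. Whenever a set $X\subseteq\Omega$ of at most $2k$ points meets every primary frame, each type has a plane that is heavy for $X$.
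\end{prop}
\begin{proof}
Fix $X$ and a type $A$ with no heavy plane. Each large plane of $A$ has more than $\eps p^2$ lines that miss $X$. The ordinary bundles of its small plane have more than $\eps q^2-q$ such lines. So the expected number of primary frames of type $A$ that miss $X$ is at least
\[
\Bigl(\frac\eps2\Bigr)^{40}(\eps q^2-q)\frac J{2q}\geq cJk
\]
for an absolute constant $c>0$. These frames lie in different quartets, so they all meet $X$ with probability at most $e^{-cJk}$. There are at most $k^{5k}$ choices of $X$ and $A$, and it suffices to take $C_0>5/c$.
\end{proof}

For a frame $L$, let $Z(L)$ be the set of points outside $L$ that form a candidate together with a point of $L$. A transversal containing vertices of $\pi(L)$ may acquire points of $Z(L)$ at no cost.

\begin{prop}\label{prop:local}
If $C_0$ is large enough, then with high probability the following holds. Let $L$ be any frame, let $D\subseteq L$ satisfy $1\leq\abs D\leq q/20$, and let $Y\subseteq\Omega\setminus L$ satisfy $\abs Y\leq2\abs D$. Then some primary frame is disjoint from $(L\setminus D)\cup Y\cup Z(L)$.
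\end{prop}
\begin{proof}
Fix $L$, $D$ and $Y$, and put $d=\abs D$. We bound the probability that Proposition~\ref{prop:regular}(b) holds and the conclusion fails for this triple.

Call a quartet \emph{touched} if one of its ends lies on $L$, and call a bundle touched if it contains a touched quartet. Condition on the set of touched bundles and on all the data of their quartets. This determines $Z(L)$, since the two ends of a candidate come from the same bundle. The quartets in the untouched bundles remain independent, and each has its original distribution conditioned on being untouched.

If (b) is to hold, there are at most $41k^{3/4}$ touched bundles and at most $41k^{3/4}$ points in $Z(L)$, so assume this. Then $S=Y\cup Z(L)$ has at most $q/9$ points and is disjoint from $L$. Call a bundle \emph{available} if it is ordinary and untouched. At most $q/9$ bundles are unavailable.

Choose a line $\lambda$ of $L$ containing at least $d/41$ points of $D$, and let $P$ be its plane. Let $A$ be the type of $L$. We choose a type $B$ whose only plane in common with $A$ is $P$. If $P$ is small, take $B=A^c$. If $P$ is large, let $B$ consist of $P$ and any $39$ planes of $A^c$.

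Call a line in a plane of $B$ \emph{good} if it misses $S$ and meets the following further conditions, where they apply:
\begin{itemize}
\item if it lies in $P$, then it differs from $\lambda$ and passes through a point of $D$;
\item if it is small, then its bundle is available.
\end{itemize}
A frame of type $B$ whose lines are all good is disjoint from $(L\setminus D)\cup S$, and it uses no line of $L$.

We count the good lines in a plane of $B$, of order $u\in\{p,q\}$. If the plane is not $P$, then at most $(u+1)q/9$ lines meet $S$ and at most $q^2/9$ lines lie in unavailable bundles. So there are at least $u^2/2$ good lines. If the plane is $P$, then each point of $D\cap\lambda$ lies on $u$ lines other than $\lambda$. At most $q/9$ of these meet $S$, and at most $q/9$ lie in unavailable bundles. So there are at least $du/82$ good lines.

Consider now a primary frame $E$ of type $B$ in an available bundle. With the good lines regarded as fixed, let $\theta_E$ be the probability, under the original distribution of its quartet, that all the lines of $E$ are good. The counts above give
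\[
\sum_E\theta_E\geq
\begin{cases}
\displaystyle\frac{dp/82}{2p^2}\cdot4^{-39}\cdot\frac{q^2}2\cdot\frac J{2q}&\text{if $P$ is large},\\[3mm]
\displaystyle4^{-40}\cdot\frac{dq}{82}\cdot\frac J{2q}&\text{if $P$ is small}.
\end{cases}
\]
In both cases, the sum is at least $2cJd$ for an absolute constant $c>0$.

Given that the lines of $E$ are good, one of the other three frames of its quartet uses a line of $L$ with probability $O(J/k)$. If none does, then each of the $O(Jt)$ ends of the quartet lies on $L$ with probability $O(1/k)$. So, given that the lines of $E$ are good, the quartet is untouched with probability at least $1/2$. It follows that, conditioned on the quartet being untouched, the lines of $E$ are all good with probability at least $\theta_E/2$. By independence, this happens for no $E$ with probability at most $e^{-cJd}$.

For each $d\geq1$ there are at most $k^{90d}$ triples $(L,D,Y)$ with $\abs D=d$. Taking $C_0\geq91/c$ makes the total failure probability at most $\sum_{d\geq1}k^{-d}=o(1)$.
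\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every sufficiently large $k$, there is an integer $N$ with $1\leq N\leq Ck\log k$ and the following property. For every bipartite graph $H$ with at most $\log k$ vertices in each class, there are pairwise disjoint families $\cF$, $\cF'$ and $\cH$ of $k$-subsets of a set of size at most $Ck^2$ such that:
\begin{enumerate}
\item[(i)] $\abs\cF=\abs{\cF'}=N$;
\item[(ii)] the disjointness graph of $\cF\cup\cF'\cup\cH$ is the disjoint union of a perfect matching between $\cF$ and $\cF'$ and a copy of $H$ on $\cH$;
\item[(iii)] any two sets of $\cF\cup\cF'\cup\cH$ share at most $k-2$ elements;
\item[(iv)] the transversals of $\cF$ with at most $k$ elements are exactly the members of $\cF\cup\cH$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $C_0$ and an outcome satisfying Propositions~\ref{prop:regular}, \ref{prop:global} and~\ref{prop:local}, and glue as in Section~\ref{sec:frames}. Let $\cF$, $\cF'$ and $\cH$ consist of the images of the primary frames, of their partners, and of the sampled frames of the special bundle, respectively. The number $N$ of primary frames is $O(kJ)$ and does not depend on $H$. Proposition~\ref{prop:glue} shows that these are $k$-sets satisfying (i)--(iii).

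By (ii), the members of $\cF\cup\cH$ are transversals of $\cF$ and the members of $\cF'$ are not. So it remains to prove that a transversal $T\subseteq V$ with $\abs T\leq k$ is the image of a sampled frame. This also covers transversals with elements outside $V$, since those elements can be deleted. Put $X=\pi^{-1}(T)$. Then $\abs X\leq2k$, and $X$ meets every primary frame. In what follows, heavy means heavy for $X$.
\smallskip

\emph{Step 1: exactly $40$ large planes are heavy.} Consider a heavy large plane. If it contains at most $\frac75p$ points of $X$, then Corollary~\ref{cor:heavy} gives a line almost contained in $X$. That line has at most $k^{3/4}$ glued points, so the plane contains at least $(1-3\eps)p$ unglued points of $X$. Otherwise, the plane contains more than $\frac75p$ points of $X$. In either case, if we give weight $1$ to unglued large points and weight $5/7$ to glued large points, then the points of $X$ in this plane have total weight at least $(1-3\eps)p$.

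Give weight $2/7$ to every small point. The points of $X$ in a heavy small plane then have total weight at least $\frac27(1-\eps)q$. Every vertex has total weight at most $1$. So, if $h$ large planes and $h'$ small planes are heavy, then
\[
k\geq\abs T\geq(1-3\eps)\bigl(hp+\tfrac27h'q\bigr).
\]
Since $k=(40.25+o(1))p$ and $q=(\frac14+o(1))p$, we obtain
\begin{equation}\label{eq:weight}
h+\frac{h'}{14}\leq40.27.
\end{equation}
In particular, $h\leq40$.

Suppose that $h=40-j$ with $j\geq1$. Then $\binom{40+j}{40}\geq40j$ types contain no heavy large plane. By Proposition~\ref{prop:global}, their small planes are heavy. Each small plane belongs to two types, so $h'\geq20j$. The left side of \eqref{eq:weight} is then at least $40+\frac37j$, a contradiction. Hence the heavy large planes form a type $A$. Proposition~\ref{prop:global}, applied to $A^c$, shows that the small plane of $A$ is heavy as well.
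\smallskip

\emph{Step 2: $X$ contains almost all of a frame.} Each vertex contains at most one large point. So each large plane of $A$ contains at most $k-39(1-\eps)p\leq\frac75p$ points of $X$. By Corollary~\ref{cor:heavy}, each of them has a line almost contained in $X$, and, as in Step~1, at least $(1-3\eps)p$ unglued points of $X$.

The remaining vertices of $T$ contain at most one small point each. So the small plane of $A$ contains at most
\[
k-40(1-3\eps)p=(1.048+o(1))q\leq\tfrac75q
\]
points of $X$, and Corollary~\ref{cor:heavy} applies to it too. The $41$ lines obtained in this way form a frame $L$, and the set $D=L\setminus X$ satisfies
\[
\abs D\leq\tfrac52\eps(40p+q)\leq q/20.
\]

\emph{Step 3: $X$ contains the whole frame.} By Proposition~\ref{prop:glue}(i), the image $\pi(L)$ has at least $k$ vertices, and at most $\abs D$ of them lie outside $T$. So at most $\abs D$ vertices of $T$ lie outside $\pi(L)$. Let $Y$ be the set of points in these vertices. Then $Y$ is disjoint from $L$, we have $\abs Y\leq2\abs D$, and
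\[
X\subseteq(L\setminus D)\cup Y\cup Z(L).
\]
If $D$ were non-empty, then Proposition~\ref{prop:local} would give a primary frame disjoint from $X$. So $D$ is empty and $\pi(L)\subseteq T$. Since $\abs T\leq k$, Proposition~\ref{prop:glue}(i) shows that $L$ is sampled and $T=\pi(L)$.
\end{proof}

\begin{cor}\label{cor:meyer}
There is an absolute constant $C$ such that $m(k)\leq Ck\log k$ for all $k\geq2$.
\end{cor}
\begin{proof}
For large $k$, apply Theorem~\ref{thm:main} to the graph $H$ with no vertices. The family $\cF$ is intersecting by (ii) and maximal by (iv). For the finitely many other values of $k$, the $k$-subsets of $[2k-1]$ form a maximal intersecting family, and we enlarge $C$ accordingly.
\end{proof}

\section{Non-trivial homologies of \texorpdfstring{$\VR(\level n\ell;r)$}{the level sets}}\label{sec:homology}

All distances in $\level n\ell$ are even. So the scales $2k-2$ and $2k-1$ give the same complex, in which two $\ell$-sets span an edge exactly when they share at least $\ell-k+1$ elements. For $\ell<k$ this complex is a simplex. The next theorem covers every other level.

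We use a standard fact about bipartite graphs \cite{NR09,Bar13}. Let $K$ be a non-empty finite simplicial complex. Let $H_K$ be the bipartite graph on the vertices and the facets of $K$ in which a vertex is joined to the facets that do not contain it. Then $\Ind(H_K)\simeq\Sigma K$.

\begin{theorem}\label{thm:topology}
Let $k$ be sufficiently large, and let $C$ and $N\leq Ck\log k$ be as in Theorem~\ref{thm:main}. Suppose that $r\in\{2k-2,2k-1\}$, that $\ell\geq k$ and that $n\geq\ell+Ck^2$.
\begin{enumerate}
\item[(i)] The complex $\VR(\level n\ell;r)$ has a facet with $N$ vertices, and it has $S^{N-1}$ as a wedge summand.
\item[(ii)] If $K$ is a non-empty simplicial complex with at most $\log k$ vertices and at most $\log k$ facets, then $\Sigma^{N+1}K$ is a wedge summand of $\VR(\level n\ell;r)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the families $\cF,\cF',\cH$ of Theorem~\ref{thm:main} for a graph $H$. Embed their ground set in $[n]$, and choose a set $W\subseteq[n]$ of $\ell-k$ further elements. Two $k$-sets $E,E'$ that avoid $W$ are disjoint exactly when $W\cup E$ and $W\cup E'$ are at distance greater than $r$.

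We claim that an $\ell$-set $U$ within distance $r$ of every $W\cup E$ with $E\in\cF$ has the form $W\cup T$ with $T\in\cF\cup\cH$. Suppose that $U$ omits $i$ elements of $W$. Then $U\setminus W$ has $k+i$ elements and meets every member of $\cF$ in at least $i+1$ elements. So every $k$-subset of $U\setminus W$ is a transversal of $\cF$, and hence lies in $\cF\cup\cH$. If $i\geq1$, then two of these subsets share $k-1$ elements, contrary to Theorem~\ref{thm:main}(iii). So $i=0$, which proves the claim.

Proposition~\ref{prop:split} now applies to the graph that joins the $\ell$-sets at distance greater than $r$, with the sets $W\cup E$, $E\in\cF$, as the vertices $a_1,\dots,a_N$. It shows that $\Sigma^N\Ind(H)$ is a wedge summand of $\VR(\level n\ell;r)$. If $H$ has no vertices, then this summand is $S^{N-1}$, and the claim says that $\{a_1,\dots,a_N\}$ is a facet. Taking $H=H_K$ gives (ii).
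\end{proof}

\begin{cor}
Let $G$ be a finite abelian group. For all sufficiently large $k$, and for $r,\ell,n$ as in Theorem~\ref{thm:topology}, the group $G$ is a direct summand of $H_{N+2}(\VR(\level n\ell;r);\mathbb Z)$. In particular, these complexes, which include $\Ind(\KG(n,k))$, are not homotopy equivalent to wedges of spheres.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:topology}(ii) to a finite complex $K$ with $H_1(K;\mathbb Z)\cong G$. For the last assertion, take $G=\mathbb Z/2$.
\end{proof}

For the Kneser complexes, the dimension in Theorem~\ref{thm:topology}(i) is nearly the lowest possible. The \emph{total domination number} of a graph is the least size of a set that contains a neighbor of every vertex. By a theorem of Chudnovsky \cite{Ch00} and Meshulam \cite{Me03}, if this number exceeds $2j$, then the independence complex is $(j-1)$-connected. The same theorem was applied to the full hypercube in \cite{BG23}.

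\begin{cor}\label{cor:conn}
There is an absolute constant $C$ such that, for all sufficiently large $k$ and all $n\geq Ck^2$, the least dimension in which $\Ind(\KG(n,k))$ has non-trivial reduced homology lies between $\lfloor k/2\rfloor$ and $Ck\log k$.
\end{cor}
\begin{proof}
The upper bound is Theorem~\ref{thm:topology}(i) with $\ell=k$, after enlarging $C$. For the lower bound, any family of at most $k$ sets of size $k$ has a transversal of size $k$. This transversal is adjacent in $\KG(n,k)$ to no member of the family. So the total domination number exceeds $k$, and the complex is $(\lfloor k/2\rfloor-1)$-connected.
\end{proof}

\section{Concluding Remarks and Open Questions}\label{sec:questions}

We now know that $3k\leq m(k)\leq Ck\log k$ for $k\geq4$. Our constant $C$ is enormous, and we have made no attempt to reduce it.

The logarithm seems to be a more serious matter. In our construction, each point has to lie on about $\log k$ primary frames, both to overcome the number of potential transversals and to ensure that no point of a frame is dispensable. Kahn's construction \cite{Ka94} avoids this logarithm, but we do not see how to combine it with gluing.

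\begin{ques}
Is $m(k)=O(k)$, as Kahn conjectured, or is $m(k)/k$ unbounded?
\end{ques}

A homology class need not be supported by a facet, so the topological version of this question could have a different answer.

\begin{ques}
Is the connectivity of $\Ind(\KG(n,k))$ bounded by a constant times $k$ when $n$ is sufficiently large?
\end{ques}

Our families use a ground set of order $k^2$. The Hadamard facets of \cite{BFW24} need only $n\geq\ell+r$.

\begin{ques}
How large must $n$ be, as a function of $k$, for $\Ind(\KG(n,k))$ to have a facet with $k^{1+o(1)}$ vertices?
\end{ques}

Finally, a wide range of dimensions lies between the classes found here and those of Feng and Wang.

\begin{ques}
For large $k$ and $n$, in which dimensions between $Ck\log k$ and $\frac12\binom{2k}k-1$ does $\Ind(\KG(n,k))$ have non-trivial homology?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Ad13} M.~Adamaszek, \emph{Special cycles in independence complexes and superfrustration in some lattices}, arXiv:1109.4914.

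\bibitem{AA22} M.~Adamaszek and H.~Adams, \emph{On Vietoris--Rips complexes of hypercube graphs}, J. Appl. Comput. Topol. 6 (2022), 177--192.

\bibitem{AV24} H.~Adams and \v{Z}.~Virk, \emph{Lower bounds on the homology of Vietoris--Rips complexes of hypercube graphs}, arXiv:2309.06222.

\bibitem{BHP01} R.~C. Baker, G.~Harman and J.~Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. 83 (2001), 532--562.

\bibitem{Bar13} J.~A. Barmak, \emph{Star clusters in independence complexes of graphs}, Adv. Math. 241 (2013), 33--57.

\bibitem{BEG26} M.~Bendersky, S.~Elia and J.~Grbi\'c, \emph{Cohomological properties of the Vietoris--Rips complex of a hypercube graph}, arXiv:2605.00705.

\bibitem{BG23} M.~Bendersky and J.~Grbi\'c, \emph{On the connectivity of the Vietoris--Rips complex of a hypercube graph}, arXiv:2311.06407.

\bibitem{Bl87} A.~Blokhuis, \emph{More on maximal intersecting families of finite sets}, J. Combin. Theory Ser. A 44 (1987), 299--303.

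\bibitem{BFK89} E.~Boros, Z.~F\"uredi and J.~Kahn, \emph{Maximal intersecting families and affine regular polygons in $PG(2,q)$}, J. Combin. Theory Ser. A 52 (1989), 1--9.

\bibitem{BFW24} J.~Briggs, Z.~Feng and C.~Wells, \emph{Facets in the Vietoris--Rips complexes of hypercubes}, arXiv:2408.01288.

\bibitem{Ch00} M.~Chudnovsky, \emph{Systems of disjoint representatives}, M.Sc. thesis, Technion, 2000.

\bibitem{DDFL85} S.~J. Dow, D.~A. Drake, Z.~F\"uredi and J.~A. Larson, \emph{A lower bound for the cardinality of a maximal family of mutually intersecting sets of equal size}, Congr. Numer. 48 (1985), 47--48.

\bibitem{EL75} P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, in: Infinite and Finite Sets, North-Holland, 1975, 609--627.

\bibitem{F23} Z.~Feng, \emph{Homotopy types of Vietoris--Rips complexes of hypercube graphs}, arXiv:2305.07084.

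\bibitem{FN24} Z.~Feng and N.~C.~P. Nukala, \emph{On Vietoris--Rips complexes of finite metric spaces with scale $2$}, J. Homotopy Relat. Struct. 19 (2024), 79--98.

\bibitem{FW24} Z.~Feng and G.~Wang, \emph{Exploring homological properties of independent complexes of Kneser graphs}, preprint, 2024.

\bibitem{Fu80} Z.~F\"uredi, \emph{On maximal intersecting families of finite sets}, J. Combin. Theory Ser. A 28 (1980), 282--289.

\bibitem{Ka92} J.~Kahn, \emph{On a problem of Erd\H{o}s and Lov\'asz: random lines in a projective plane}, Combinatorica 12 (1992), 417--423.

\bibitem{Ka94} J.~Kahn, \emph{On a problem of Erd\H{o}s and Lov\'asz. II: $n(r)=O(r)$}, J. Amer. Math. Soc. 7 (1994), 125--143.

\bibitem{Me03} R.~Meshulam, \emph{Domination numbers and homology}, J. Combin. Theory Ser. A 102 (2003), 321--330.

\bibitem{Mey74} J.-C. Meyer, \emph{Quelques probl\`emes concernant les cliques des hypergraphes $h$-complets et $q$-parti $h$-complets}, in: Hypergraph Seminar, Lecture Notes in Math. 411, Springer, 1974, 127--139.

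\bibitem{NR09} U.~Nagel and V.~Reiner, \emph{Betti numbers of monomial ideals and shifted skew shapes}, Electron. J. Combin. 16(2) (2009), R3.

\bibitem{Sel26} S.~Selvaraja, \emph{Collapsibility of Vietoris--Rips complexes of hypercube graphs in codimension two}, arXiv:2611.20820.

\bibitem{Shu22} S.~Shukla, \emph{On Vietoris--Rips complexes (with scale $3$) of hypercube graphs}, arXiv:2202.02756.

\bibitem{SW12} T.~Sz\H{o}nyi and Zs.~Weiner, \emph{A stability theorem for lines in Galois planes of prime order}, Des. Codes Cryptogr. 62 (2012), 103--108.

\end{thebibliography}

\end{document}
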